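# Semidualizing complexes over Golod rings and rings of codepth at most three: a proof without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasseh and Sather-Wagstaff proved that over a local ring that is Golod or has embedding codepth at most 3, every semidualizing complex is a shift of the ring or is dualizing. We give a short proof using only the Koszul complex, minimal free resolutions and standard duality. It needs neither the classification of Tor algebras in codepth 3 nor the homological algebra of DG modules.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring, with embedding dimension $e$ and embedding codepth $c=e-\operatorname{depth}R$. Call an $R$-complex *finite* if its total homology is finitely generated. A finite complex $C$ is *semidualizing* if the homothety $R\to\mathbf R\mathrm{Hom}_R(C,C)$ is an isomorphism in the derived category $\mathsf D(R)$. It is *dualizing* if it also has finite injective dimension.

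**Theorem** (Nasseh and Sather-Wagstaff [12]). *If $R$ is Golod or $c\le 3$, then every semidualizing $R$-complex is isomorphic to a shift of $R$ or is dualizing. Thus, up to shift and isomorphism, there are at most two semidualizing complexes: $R$ itself, and a dualizing complex if one exists.*

### Previous proofs

The proof in [12] replaces the Koszul complex of $R$ by a finite-dimensional DG algebra and proves a Tor-vanishing theorem for trivial extensions of DG algebras. It then goes through the classification of Koszul homology algebras in codepth at most 3, due to Weyman [16] and Avramov, Kustin and Miller [5]. One class requires the theory of Gorenstein DG algebras, and another requires lifting theorems for DG modules.

Avramov, Iyengar, Nasseh and Sather-Wagstaff [3, 4] later proved a stronger result. Over these rings, and several others, $\operatorname{Ext}^{\gg0}_R(M,M)=0$ forces $M$ to have finite projective or finite injective dimension. Their proof also uses the classification, as does every proof of the codepth 3 case that I know.

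The Golod case alone follows from a theorem of Jorgensen [10], as noted in [12]. It also follows from the recent theorem of Kobayashi and Mifune [11] that Golod rings are uniformly dominant. Their proof uses Lescot's theorem that high syzygies over a Golod ring are Golod modules.

### What is new

The contribution of this paper is the proof. Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$, and let $J$ be the kernel of the augmentation $K\to k$. Consider the condition

$$\text{some shift of }k\text{ is a direct summand of }J\text{ in }\mathsf D(R).\tag{$*$}$$

We prove the following two statements directly. To my knowledge both are new.

**Proposition A.** *Assume $(*)$. If $M$ and $N$ are finite complexes with $\operatorname{Ext}^i_R(M,N)=0$ for $i\gg0$, then $\operatorname{pd}M<\infty$ or $\operatorname{id}N<\infty$.*

**Proposition B.** *Let $R$ be complete, of arbitrary codepth $c$. If $R$ has a semidualizing complex $C$ with $\operatorname{pd}C=\operatorname{id}C=\infty$, then there is a morphism $\Sigma^{c-2}k\to K$ in $\mathsf D(R)$ that is nonzero on homology.*

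Proposition A replaces the theory of trivial extensions; its hypothesis involves no multiplicative structure. Proposition B replaces the classification and the case analysis. It produces the required summand from a hypothetical counterexample $C$, by means of one explicit Koszul cycle. For $c\le2$ it gives a contradiction at once, and for $c=3$ it gives $(*)$. Singular Golod rings satisfy $(*)$ by a short count from their definition.

This proves the Theorem in full. It does not recover the stronger Ext-vanishing result of [4] for all rings of codepth at most 3.

### Ideas used from elsewhere

Proposition A is modelled on the familiar fact that a socle element outside $\mathfrak m^2$ makes $k$ split off from syzygies; compare Nasseh and Yoshino [13]. Controlling Ext by building $k$ from $M$ and $R$ is the idea behind Takahashi's dominant rings [15]. Step 1 in Section 4 is the indecomposability argument of Sather-Wagstaff [14, §3]. Comparing $\operatorname{Ext}_R(k,R)$ with Koszul homology goes back to Avramov and Lescot [6]. The count in Section 5 is the principle of [11, Theorem 2.1], applied to $J$.

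## 2. Notation and standard facts

Complexes are indexed homologically, and $\otimes$, $\operatorname{Hom}$ and $\operatorname{Ext}$ are taken over $R$. We write $[X,Y]$ for the morphisms in $\mathsf D(R)$, so that $\operatorname{Ext}^i(X,Y)=[X,\Sigma^iY]$. Besides tensor-Hom adjunction and flat base change, we use the following textbook facts.

**(F1) Truncation.** If $H_i(X)=0$ for $i<n$ and $H_i(Y)=0$ for $i\ge n$, then $[X,Y]=0$. A complex $X$ with bounded homology is built from the complexes $\Sigma^iH_i(X)$ by finitely many truncation triangles.

**(F2) The Koszul complex** [7, §1.6]. Let $x_1,\dots,x_e$ minimally generate $\mathfrak m$. Then $K$ is the exterior algebra on $T_1,\dots,T_e$, with $\partial T_i=x_i$. One has $H_0(K)=k$, $\mathfrak mH(K)=0$ and $\operatorname{Hom}(K,R)\cong\Sigma^{-e}K$. The exact sequence

$$0\to J\xrightarrow{\ \iota\ }K\xrightarrow{\ \varepsilon\ }k\to0$$

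gives $H_j(J)=0$ for $j\le0$ and $H_j(J)\cong H_j(K)\cong k^{h_j}$ for $j\ge1$, where $h_j=\dim_kH_j(K)$. Note that $\mathfrak mK\subseteq J$.

**(F3) Resolutions** [2, 8]. A finite complex $M$ is isomorphic in $\mathsf D(R)$ to its minimal free resolution $F$. This is a bounded below complex of finitely generated free modules with $\partial F\subseteq\mathfrak mF$, so $\operatorname{rank}F_i=\dim_k\operatorname{Ext}^i(M,k)$. One has $\operatorname{pd}M<\infty$ if and only if $F$ is bounded. One has $\operatorname{id}M<\infty$ if and only if $\operatorname{Ext}^i(k,M)=0$ for $i\gg0$.

**(F4) Duality** [9, Chapter V]. A dualizing complex over a local ring is unique up to shift and isomorphism. A complete local ring has one, say $D$. The functor $(-)^\dagger=\mathbf R\mathrm{Hom}(-,D)$ is a duality on finite complexes, with $M^{\dagger\dagger}\simeq M$. After shifting $D$ we have $k^\dagger\simeq k$.

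## 3. Proof of Proposition A

Let $\Sigma^nk$ be a direct summand of $J$. By (F2) we have $n\ge1$. Suppose that $\operatorname{pd}M=\infty$, and let $F$ be the minimal free resolution of $M$. Since $K\otimes F\simeq K\otimes M$ has bounded homology, we can choose $p$ with

$$F_p\ne0\qquad\text{and}\qquad H_i(K\otimes F)=0\ \text{ for all } i>p.$$

Let $G$ be the subcomplex $F_{\le p}$, and put $X=\Sigma^{-1}(F/G)$. There is an exact triangle

$$X\xrightarrow{\ u\ }G\longrightarrow F\longrightarrow\Sigma X,\tag{1}$$

where the only nonzero component of the chain map $u$ is $\partial\colon F_{p+1}\to F_p$. Since $u(X)\subseteq\mathfrak mG$ and $\mathfrak mK\subseteq J$, the chain map $K\otimes u$ factors as

$$K\otimes X\xrightarrow{\ w\ }J\otimes G\xrightarrow{\ \iota\otimes G\ }K\otimes G.$$

Put $S=\Sigma^{n+p}k$ and consider the induced maps

$$[S,K\otimes X]\xrightarrow{\ w_*\ }[S,J\otimes G]\longrightarrow[S,K\otimes G].$$

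The composite is surjective, because $[S,K\otimes F]=0$ by (F1). The second map is injective, because $[S,\Sigma^{-1}k\otimes G]=0$, again by (F1). Hence $w_*$ is surjective.

The complex $\Sigma^nk\otimes G$ is a direct summand of $J\otimes G$ in $\mathsf D(R)$. It has zero differential and is nonzero in degree $n+p$. So there is a split monomorphism $\alpha\colon S\to J\otimes G$. Write $\alpha=w\beta$. Then $\beta$ is also a split monomorphism, so

$$S\text{ is a direct summand of }K\otimes X.\tag{2}$$

Now consider the class of complexes $Y$ with $\operatorname{Ext}^i(Y,N)=0$ for $i\gg0$. It is closed under shifts, cones and direct summands, and it contains $R$ and $F$. It therefore contains $G$, and then $X$ by (1). It contains $K\otimes X$ because $K$ is a bounded complex of finitely generated free modules. By (2) it contains $k$, so $\operatorname{id}N<\infty$ by (F3). $\square$

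## 4. Proof of Proposition B

Replace $C$ by its minimal free resolution, shifted so that $C_0\ne0$ and $C_i=0$ for $i<0$. Adjunction and the isomorphism $R\simeq\mathbf R\mathrm{Hom}(C,C)$ give isomorphisms

$$\operatorname{Ext}^i(Y,R)\cong\operatorname{Ext}^i(Y\otimes C,\,C),\tag{3}$$

natural in $Y\in\mathsf D(R)$. Since $k\otimes C$ has zero differential, taking $Y=k$ gives

$$\operatorname{Ext}^i(k,R)\cong\prod_{j\ge0}\operatorname{Ext}^{i-j}(k,C)^{\operatorname{rank}C_j}.$$

Hence $d=\operatorname{depth}R$ is also the least integer $i$ with $\operatorname{Ext}^i(k,C)\ne0$.

**Step 1. We have $C_1\ne0$ and $\operatorname{Ext}^{d+1}(k,C)\ne0$.**

Let $M$ be a finite complex whose endomorphism ring in $\mathsf D(R)$ is $R$. Then $M$ is indecomposable, since $R$ has no nontrivial idempotents. Let $F_s$ be the lowest nonzero term of its minimal free resolution. If $F_{s+1}=0$, then $\Sigma^sR$ is a direct summand of $M$, and so $M\simeq\Sigma^sR$.

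Both $C$ and, by duality, $C^\dagger$ have endomorphism ring $R$. Neither is a shift of $R$, because $C\simeq C^{\dagger\dagger}$ is a shift of neither $R$ nor $D$. Taking $M=C$ gives $C_1\ne0$. For $M=C^\dagger$, duality gives $\operatorname{Ext}^i(C^\dagger,k)\cong\operatorname{Ext}^i(k,C)$. So in this case $s=d$, and $\operatorname{Ext}^{d+1}(k,C)\ne0$.

**Step 2. There is a morphism $\theta\colon k\to\Sigma^{d+1}C$ with $\theta\varepsilon\ne0$.**

For $j\ge1$ we have $\operatorname{Ext}^d(\Sigma^jk,C)=\operatorname{Ext}^{d-j}(k,C)=0$. By (F1) and (F2) it follows that $\operatorname{Ext}^d(J,C)=0$. The exact sequence

$$0=\operatorname{Ext}^d(J,C)\to\operatorname{Ext}^{d+1}(k,C)\xrightarrow{\ \varepsilon^*\ }\operatorname{Ext}^{d+1}(K,C)$$

shows that any nonzero $\theta$ will do, and Step 1 provides one.

**Step 3. The map $\Sigma\varepsilon$ factors through $\varepsilon\otimes C$.**

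By Step 1 there is an element $f\in C_1\setminus\mathfrak mC_1$. By minimality, $\partial f=\sum_ix_ig_i$ with $g_i\in C_0$. Since $C_{-1}=0$, the element

$$z=1\otimes f-\sum_iT_i\otimes g_i$$

is a cycle of degree 1 in $K\otimes C$. For homogeneous $a\in K$, put $az=a\otimes f-\sum_i(a\wedge T_i)\otimes g_i$. The Leibniz rule gives $\partial(az)=(\partial a)z$. So $a\mapsto(-1)^{|a|}az$, where $|a|$ is the degree of $a$ in $K$, is a chain map $\zeta\colon\Sigma K\to K\otimes C$.

Since $k\otimes C$ has zero differential, there is a chain map $\varphi\colon k\otimes C\to\Sigma k$ with $\varphi(1\otimes f)=1$. As $(\varepsilon\otimes C)(az)=\varepsilon(a)\otimes f$, the composite

$$\Sigma K\xrightarrow{\ \zeta\ }K\otimes C\xrightarrow{\ \varepsilon\otimes C\ }k\otimes C\xrightarrow{\ \varphi\ }\Sigma k$$

equals $\Sigma\varepsilon$.

**Step 4. Conclusion.**

Put $\eta=(\Sigma\theta)\varphi\in\operatorname{Ext}^{d+2}(k\otimes C,C)$. By Steps 2 and 3,

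$$\eta\circ(\varepsilon\otimes C)\circ\zeta=\Sigma(\theta\varepsilon)\ne0.$$

In particular $\eta\circ(\varepsilon\otimes C)\ne0$. By the naturality of (3), the map

$$\varepsilon^*\colon\operatorname{Ext}^{d+2}(k,R)\to\operatorname{Ext}^{d+2}(K,R)$$

is nonzero. In other words, if $I$ is an injective resolution of $R$, then the morphism

$$\operatorname{Hom}(k,I)\longrightarrow\operatorname{Hom}(K,I)\simeq\operatorname{Hom}(K,R)\cong\Sigma^{-e}K$$

is nonzero on $H_{-d-2}$. Choose a cycle of degree $-d-2$ in $\operatorname{Hom}(k,I)$ whose class has nonzero image. This cycle is killed by $\mathfrak m$, so it defines a chain map $\Sigma^{-d-2}k\to\operatorname{Hom}(k,I)$. Composing and applying $\Sigma^e$ gives a morphism $\Sigma^{c-2}k\to K$ that is nonzero on homology. $\square$

## 5. Golod rings

For a finite complex $Y$, put $P_Y=\sum_i\dim_k\operatorname{Ext}^i(Y,k)\,t^i$. By definition [1, §5], the ring $R$ is *Golod* if

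$$P_k=\frac{(1+t)^e}{1-\sum_{j\ge1}h_jt^{j+1}},\qquad\text{that is,}\qquad P_k=(1+t)^e+t\sum_{j\ge1}h_jt^jP_k.$$

**Lemma C.** *If $R$ is Golod and $H(J)\ne0$, then $(*)$ holds.*

*Proof.* For an exact triangle $Y'\to Y\to Y''\to\Sigma Y'$ of finite complexes, the long exact sequence gives the coefficientwise inequality $P_Y\preccurlyeq P_{Y'}+P_{Y''}$. If equality holds, then every map $\operatorname{Ext}^i(Y,k)\to\operatorname{Ext}^i(Y',k)$ is surjective.

Let $n\ge1$ be the largest integer with $h_n\ne0$, and consider the truncation triangle

$$\Sigma^nk^{h_n}\longrightarrow J\longrightarrow J'\longrightarrow\Sigma^{n+1}k^{h_n}.\tag{4}$$

Apply the inequality first to $K\to k\to\Sigma J\to\Sigma K$, then to (4), and then to the truncation triangles that build $J'$. Since $P_K=(1+t)^e$, we get

$$\begin{aligned}
P_k&\preccurlyeq(1+t)^e+tP_J\\
&\preccurlyeq(1+t)^e+t\,(h_nt^nP_k+P_{J'})\\
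&\preccurlyeq(1+t)^e+t\sum_{j=1}^nh_jt^jP_k\;=\;P_k.
\end{aligned}$$

So equality holds for (4), and every morphism $\Sigma^nk^{h_n}\to\Sigma^nk$ extends to $J$. Extending a coordinate projection exhibits $\Sigma^nk$ as a direct summand of $J$. $\square$

## 6. Proof of the Theorem

Let $C$ be a semidualizing complex, which we identify with its minimal free resolution. If $\operatorname{id}C<\infty$, then $C$ is dualizing, and such a complex is unique up to shift by (F4).

Suppose that $\operatorname{pd}C<\infty$, and let $C_a$ and $C_b$ be the lowest and highest nonzero terms of $C$. The complex $\operatorname{Hom}(C,C)$ is minimal, and its lowest nonzero term is $\operatorname{Hom}(C_b,C_a)$, in degree $a-b$. By Nakayama's lemma its homology in that degree is nonzero. Hence $a=b$. Then $\operatorname{Hom}(C_a,C_a)\cong R$ gives $C\cong\Sigma^aR$.

It remains to rule out $\operatorname{pd}C=\operatorname{id}C=\infty$. By flat base change, completion preserves the semidualizing property. It also preserves $e$, $c$, the numbers $h_j$, the series $P_k$, and the dimensions of $\operatorname{Ext}^i(C,k)$ and $\operatorname{Ext}^i(k,C)$. So we may assume that $R$ is complete. We have two constraints.

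1. *The complex $k$ is not a direct summand of $K$.* Otherwise $\operatorname{Ext}^i(k,C)=0$ for $i\gg0$, and so $\operatorname{id}C<\infty$.
2. *Condition $(*)$ fails.* This is Proposition A with $M=N=C$.

By constraint 1, the map $\varepsilon$ is not a quasi-isomorphism, so $H(J)\ne0$. If $R$ is Golod, Lemma C now contradicts constraint 2.

If $c\le3$, let $\sigma\colon\Sigma^{c-2}k\to K$ be the morphism given by Proposition B. Since $H_{c-2}(\sigma)\ne0$, we have $c=2$ or $c=3$.

If $c=2$, then $\varepsilon\sigma\colon k\to k$ is nonzero, hence an isomorphism. This contradicts constraint 1.

If $c=3$, then $\varepsilon\sigma\in[\Sigma k,k]=0$, so $\sigma=\iota\sigma'$ for some $\sigma'\colon\Sigma k\to J$. As $H_j(J)=0$ for $j\le0$, truncation gives a morphism $\tau\colon J\to\Sigma H_1(J)$ that is bijective on $H_1$. The composite

$$\tau\sigma'\colon\Sigma k\to\Sigma H_1(J)\cong\Sigma k^{h_1}$$

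is the shift of a nonzero $k$-linear map $k\to k^{h_1}$, so it has a left inverse. Hence $\sigma'$ is a split monomorphism, which contradicts constraint 2. $\square$

## 7. Two remarks

**Dominance.** Statement (2) did not use $N$. It shows that, under $(*)$, the field $k$ is built from $R$ and any finite complex of infinite projective dimension by shifts, cones and direct summands. So every ring satisfying $(*)$ is dominant in the sense of [15]. With Lemma C, this recovers the dominance of Golod rings [11] without Lescot's theorem.

**Codepth 4.** For $c=3$ the morphism of Proposition B lands in the lowest homology of $J$, which is why it splits. For $c=4$ it lands in degree 2, and the Theorem itself fails. The standard example is $R=A\otimes_kA$ with $A=k[x,y]/(x,y)^2$. Here $\operatorname{Hom}_k(A,k)\otimes_kA$ is semidualizing, but is neither free nor dualizing.
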